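\documentclass{amsproc}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{NA}[theorem]{Notation and Assumptions}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cU{{\mathcal U}}
\def\cW{{\mathcal W}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[The Campana-Peternell conjecture in coindex three]{A short proof of the Campana-Peternell conjecture in coindex three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{14J40, 14J45, 14M17.}

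\begin{abstract}
We give a short proof of Watanabe's theorem that nefness of the tangent bundle forces a Fano manifold of coindex three to be homogeneous. The main tools are a Chern class inequality and a discriminant.
\end{abstract}

\maketitle

\section{Introduction}

S. Mori \cite{Mori} characterized projective spaces by the ampleness of their tangent bundles. If ampleness is weakened to nefness, all rational homogeneous manifolds become examples. F. Campana and T. Peternell \cite{CP1} predicted that there are no other Fano examples.

\begin{conj}[Campana-Peternell]\label{conj:CP}
If $X$ is a complex Fano manifold and $T_X$ is nef, then $X$ is homogeneous.
\end{conj}

Dimensions up to five are covered by \cite{CP1, CP2, Mok, Hw2, Wa1, Ka1}, complete intersections by R. Pandharipande \cite{Pan}, and horospherical varieties by Q. Li \cite{Li}. A recent preprint \cite{OAI} treats dimension six. T. Jiang and J. Li \cite{JL} have announced a proof of the whole conjecture, which takes more than 130 pages.

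A Fano $n$-fold $X$ has {\it coindex three} if its index, the largest integer by which $-K_X$ is divisible, equals $n-2$. For these manifolds Conjecture~\ref{conj:CP} is a theorem of K. Watanabe \cite{Wa}, and our aim is to give a simpler proof.

\begin{theorem}[{cf. \cite[Theorem~1.2]{Wa}}]\label{MT}
The Fano manifolds of coindex three whose tangent bundle is nef are exactly the following:
\begin{enumerate}
\item $S_4$, $G(2,6)$, $SG(2,6)$, $SG(3,6)$ and $K(G_2)$;
\item $\P^3\times\P^3$, $\P^2\times Q^3$ and $\P(T_{\P^3})$;
\item $\P^1\times\P^3$, $\P^1\times\P(T_{\P^2})$, $(\P^1)^4$, $\P(\cN)$ and $\P^1\times\P^2$.
\end{enumerate}
All of them are homogeneous.
\end{theorem}

The list in \cite{Wa} prints $SG(2,5)$ for $SG(2,6)$, and it omits $K(G_2)$ and the manifolds in (3). These are homogeneous of coindex three, so they have to be included.

Like \cite{Wa}, we start from the classification of Fano manifolds of coindex three, and we quote known results for Picard number at least two. The problem is to exclude the non-homogeneous manifolds of Picard number one. For this, \cite{Wa} uses the conjecture in dimension at most five, the theorems of Pandharipande and Li, and A. Kanemitsu's structure theorems \cite{Ka1, Ka2}. Sections of $S_4$ of codimension two are then handled by means of A. Kuznetsov's description \cite{Kuz} and Ottaviani bundles. Those of codimension three require second fundamental forms and the classification of manifolds with two $\P^1$-bundle structures.

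None of these results is needed here, and in Picard number one we assume no case of Conjecture~\ref{conj:CP}. The main observation concerns a linear section $X$ of one of Mukai's homogeneous varieties. Apart from four cases, the points of $X$ lying on a non-free line are detected by a single discriminant. This discriminant is a section of an ample line bundle, so it has a zero.

Section~2 collects the results we quote and reduces the theorem to two ranges of the genus $g$. In Section~3 we show that the inequality $0\le c_n\le c_1c_{n-1}$ fails whenever $g\le 6$. Section~4 contains the discriminant argument for $7\le g\le 10$, followed by the four remaining cases, one of which is $SG(2,6)$.

\subsection{Notation and Conventions}
The ground field is $\C$.
\begin{itemize}
\item $\rho_X$ is the Picard number of $X$. Chern classes are taken in $H^*(X,\Q)$, we write $c_i(X)=c_i(T_X)$, and classes of top degree are regarded as numbers.
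\item $\P(\cE)$ is the Grothendieck projectivization of a vector bundle $\cE$, while $\P_*(W)$ is the space of one-dimensional subspaces of a vector space $W$.
\item For a point $z$ of a submanifold $Z\subset\P_*(W)$, the subspace $\widehat T_zZ\subset W$ is the tangent space to the affine cone over $Z$ along $z$.
\item $Q^n$ is the smooth quadric of dimension $n$, and $\cN$ is the null-correlation bundle on $\P^3$.
\item $G(a,b)$ is the Grassmannian of $a$-dimensional subspaces of $\C^b$. For even $b$, those isotropic for a symplectic form make up $SG(a,b)$.
\item $S_4\subset\P^{15}$ is the spinor tenfold, and $K(G_2)\subset\P^{13}$ is the five-dimensional adjoint variety of type $G_2$.
\end{itemize}

\section{Preliminaries}

Suppose that $X$ is a Fano $n$-fold of coindex three, so that $n\ge3$, and write $c_1(X)=(n-2)h$. When $\rho_X=1$, the {\it genus} $g$ is defined by $h^n=2g-2$. The following classification is due to Iskovskikh, Gushel, Mukai and Mella.

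\begin{theorem}[{\cite{Mu, Mella}, \cite[Section~5.2]{IP}, \cite[Theorem~1.1]{BKM}}]\label{thm:Mukai}
If $\rho_X=1$, then one of the following holds.
\begin{enumerate}
\item $g=2$, and $X$ is a double cover of $\P^n$ with branch divisor in $|\cO(6)|$.
\item $g=3$, and $X$ is a quartic hypersurface or a double cover of $Q^n$ with branch divisor in $|\cO(4)|$.
\item $g=4$ or $5$, and $X$ is a complete intersection of type $(2,3)$ or $(2,2,2)$, respectively.
\item $g=6$, $n\le 6$, and $X$ is a Gushel-Mukai manifold, that is, a smooth intersection of the cone in $\P^{10}$ over $G(2,5)$ with a quadric and $6-n$ hyperplanes.
\item $g=7,8,9$ or $10$, and $X$ is the scheme cut out by $\dim Y-n$ hyperplanes on the minimally embedded variety $Y=S_4$, $G(2,6)$, $SG(3,6)$ or $K(G_2)$, respectively.
\item $g=12$ and $n=3$.
\end{enumerate}
\end{theorem}

For larger Picard number we use two classical lists.

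\begin{theorem}\label{thm:rho}
Let $X$ be a Fano $n$-fold with $\rho_X\ge2$.
\begin{enumerate}
\item {\rm (\cite{Wi1, Wi2})} If $X$ has coindex three and $n\ge5$, then $X$ is $\P^3\times\P^3$, $\P^2\times Q^3$, $\P(T_{\P^3})$ or the blow-up of $\P^5$ along a line.
\item {\rm (\cite{CP1, CP2}, see \cite[Theorem~3.1]{Wa1})} Assume that $T_X$ is nef. If $n=3$, then $X$ is $\P^1\times\P^2$, $\P(T_{\P^2})$ or $(\P^1)^3$. If $n=4$, then $X$ is $\P^2\times\P^2$, $\P(\cN)$, or the product of $\P^1$ with $\P^3$, with $Q^3$ or with one of these three threefolds.
\end{enumerate}
\end{theorem}

We also need the Fulton-Lazarsfeld inequalities in their nef form.

\begin{theorem}[{\cite[Theorem~2.5]{DPS}}]\label{thm:DPS}
On a projective manifold, every Schur polynomial in the Chern classes of a nef vector bundle has nonnegative degree with respect to any ample class.
\end{theorem}

Examples of Schur polynomials are $c_j$ and $c_1c_{j-1}-c_j$. So an $n$-dimensional projective manifold $X$ with nef tangent bundle satisfies
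\begin{equation}\label{eq:ineq}
0\le c_n(X)\le c_1(X)c_{n-1}(X).
\end{equation}

\begin{remark}\label{rem:cases}
The manifolds in Theorem~\ref{MT} have coindex three, and their tangent bundles are globally generated, hence nef. Conversely, let $X$ have coindex three and nef tangent bundle.

The normal bundle of a submanifold of $X$ is a quotient of the restriction of $T_X$, so it is nef. Applied to the exceptional divisor, this excludes the blow-up of $\P^5$. Among the manifolds of Theorem~\ref{thm:rho}~(2), those of index $n-2$ are the ones in Theorem~\ref{MT}~(3). This settles the case $\rho_X\ge2$.

If $\rho_X=1$ and $n=3$, then Theorem~\ref{thm:DPS} and Riemann-Roch give $2g-2=c_1^3\ge c_1c_2=24$. In particular $g\neq12$. Thus Theorem~\ref{MT} is reduced to two assertions:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item if $2\le g\le 6$, then $T_X$ is not nef;
\item if $7\le g\le10$ and $T_X$ is nef, then $X=Y$ or $X\cong SG(2,6)$.
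\end{enumerate}
\end{remark}

\section{The cases where $2\le g\le 6$}

The sign of the top Chern class was used as an obstruction in \cite{SW} and \cite[Section~3]{Wa}. By using both sides of (\ref{eq:ineq}), we can treat double covers and complete intersections of all dimensions together.

\begin{proposition}\label{prop:ci}
If $2\le g\le5$, then $T_X$ is not nef.
\end{proposition}

\begin{proof}
A double cover branched along a member of $|\cO(2a)|$ is the zero locus of a section of $\cO(2a)$ on the total space of $\cO(a)$. Hence the normal bundle sequence gives $c(X)=(1+h)^{n+1}\Phi(h)$ in each case, with $\Phi$ as in the table. The last column is
$$R(z):=(1-z)^3\,\Phi\Bigl(\frac{-z}{1+z}\Bigr).$$
$$
\renewcommand{\arraystretch}{2.3}
\begin{array}{c|c|l}
g&\Phi(t)&R(z)\\ \hline
2&\dfrac{1+3t}{1+6t}&\dfrac{(1-z)^3(1-2z)}{1-5z}=1+9z^2+\dfrac{38z^3+2z^4}{1-5z}\\
3&\dfrac{1+t}{1+4t}&\dfrac{(1-z)^3}{1-3z}=1+3z^2+\dfrac{8z^3}{1-3z}\\
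4&\dfrac{(1+t)^2}{(1+2t)(1+3t)}&\dfrac{(1-z)^2}{1-2z}=1+\dfrac{z^2}{1-2z}\\
5&\dfrac{(1+t)^3}{(1+2t)^3}&1
\end{array}
$$
Let $a_j$ be the coefficient of $t^j$ in $(1+t)^{j+2}\Phi(t)$. Then
$$c_{n-1}(X)=a_{n-1}h^{n-1},\qquad c_n(X)=(a_n-a_{n-1})h^n.$$
The substitution $t=-z/(1+z)$ gives
$$
a_j=\operatorname*{Res}_{t=0}\frac{(1+t)^{j+2}\Phi(t)}{t^{j+1}}\,dt
=(-1)^j\operatorname*{Res}_{z=0}\frac{R(z)}{(1-z^2)^3}\,\frac{dz}{z^{j+1}}.
$$
The series $R$ has constant term $1$ and nonnegative coefficients. Therefore $a_j>0$ for even $j$ and $a_j\le0$ for odd $j$. For odd $n$ we get $c_n(X)<0$, and for even $n$ we get $c_n(X)>0\ge c_1(X)c_{n-1}(X)$. Either way (\ref{eq:ineq}) fails.
\end{proof}

\begin{proposition}\label{prop:GM}
If $g=6$, then $T_X$ is not nef.
\end{proposition}

\begin{proof}
Gushel-Mukai manifolds of dimension $3,4,5$ have topological Euler characteristic $-16$, $28$, $-12$, respectively \cite[Proposition~3.1]{DK}. So (\ref{eq:ineq}) fails for $n=3$ and $n=5$. It also fails for $n=4$, since a smooth hyperplane section $X'$ gives
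$$c_1(X)c_3(X)=2\bigl(c_3(X')+c_1(X')c_2(X')\bigr)=2(-16+24)<28.$$

For $n=6$, projection from the vertex makes $X$ a double cover of $G(2,5)$ whose ramification divisor $B$ is a Gushel-Mukai fivefold \cite[Section~2.1]{DK}. The covering involution splits $T_X|_B$ into the eigenbundles $T_B$ and $N_{B/X}$. As $T_B$ is not nef, neither is $T_X$.
\end{proof}

\section{The cases where $7\le g\le 10$}

\subsection{Lines through a point}

Let $Y\subset\P_*(V)$ be one of the four homogeneous varieties of Theorem~\ref{thm:Mukai}~(5). The fiber of $T_Y(-1)$ at $x=[e]$ is $\widehat T_xY/\C e$. The lines on $Y$ through $x$ are parametrized by a smooth subscheme $C_x\subset\P_*(\widehat T_xY/\C e)$ of dimension $p=\dim Y-4$. The linear spans $\P_*(\cW_x)$ of the $C_x$ define a subbundle $\cW\subset T_Y(-1)$. By homogeneity, $\cW$ has local trivializations which identify each $C_x\subset\P_*(\cW_x)$ with a fixed model $C\subset\P_*(W)$. These models are well known (see \cite[Section~1.4]{Hw1} or \cite[Theorem~4.3]{LM}):
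$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|l|c|c|c}
g&Y&C\subset\P_*(W)&\Gamma&p&r\\ \hline
7&S_4&G(2,5)\subset\P^9\ \text{(Pl\"ucker)}&\SL_5&6&4\\
8&G(2,6)&\P^1\times\P^3\subset\P^7\ \text{(Segre)}&\SL_2\times\SL_4&4&2\\
9&SG(3,6)&\P^2\subset\P^5\ \text{(Veronese)}&\SL_3&2&2\\
10&K(G_2)&\P^1\subset\P^3\ \text{(twisted cubic)}&\SL_2&1&1
\end{array}
$$
We shall use three properties, which also explain the columns $\Gamma$ and $r$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item We have $\det\cW^*\cong\cO_Y(2)$. Indeed $\det(\Omega_Y(1))\cong\cO_Y(2)$, because $Y$ has coindex three. For $g\le9$ we have $\cW=T_Y(-1)$. For $g=10$ the bundle $\cW(1)$ is the contact distribution, so $T_Y(-1)/\cW\cong\cO_Y$.
\item Every automorphism of $C$ comes from the semisimple group $\Gamma$. Hence a linear automorphism of $W$ preserving $C$ is a scalar multiple of one given by $\Gamma$.
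\item On a standard affine chart $\C^p\subset C$, the linear forms on $W$ restrict to polynomials. Among them are the coordinates $y_1,\dots,y_p$ and a quadratic form $q$ of rank $r$. In the four cases one may take for $q$ a $2\times2$ minor of the $2\times 3$ coordinate matrix, the product of one coordinate from each factor, $y_1y_2$, and $y_1^2$. After a linear change of coordinates, $q=y_1^2+\dots+y_r^2$.
\end{enumerate}

\begin{NA}\label{NA}
From now on, $X\subset Y$ is a smooth $n$-fold, $n\ge3$, cut out by linear forms $s_1,\dots,s_k\in V^*$, where
$$k=\dim Y-n=p-n+4\ge1.$$
For $x=[e]\in X$, the form $s_i$ vanishes on $e$ and so induces a linear form $\sigma_i(x)$ on $\cW_x$. This defines a tuple $\sigma=(\sigma_1,\dots,\sigma_k)$ of global sections of $\cW^*|_X$.
\end{NA}

\begin{definition}
A tuple $\lambda=(\lambda_1,\dots,\lambda_k)\in(W^*)^k$ is {\it degenerate} if there exist $z\in C$ and $[b]\in\P^{k-1}$ such that
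\begin{equation}\label{eq:deg}
\lambda_1(z)=\dots=\lambda_k(z)=0\quad\text{and}\quad
\Bigl(\sum_i b_i\lambda_i\Bigr)\Big|_{\widehat T_zC}=0.
\end{equation}
\end{definition}

As in \cite{Pan, Li, Wa}, we test nefness on lines.

\begin{lemma}\label{lem:line}
If $\sigma(x)$ is degenerate for some $x\in X$, then $T_X$ is not nef.
\end{lemma}

\begin{proof}
The scheme of lines on $X$ through $x$ is the zero scheme of $\sigma(x)$ in $C_x$. At a point $z=[\ell]$ satisfying (\ref{eq:deg}), its Zariski tangent space has dimension greater than $p-k=n-4$. This tangent space is $H^0(\ell,N_{\ell/X}(-1))$. If $T_X$ were nef, then $N_{\ell/X}$ would be a sum of line bundles of nonnegative degree, and so $h^0(N_{\ell/X}(-1))=\deg N_{\ell/X}=n-4$.
\end{proof}

\subsection{The discriminant}

The degenerate tuples form the cone over the dual variety of the Segre product $C\times\P^{k-1}$. The next lemma is therefore an instance of the product theorem of J. Weyman and A. Zelevinsky \cite{WZ}. We prove it directly.

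\begin{lemma}\label{lem:hyp}
If $n\le r+3$, then the set $D\subset(W^*)^k$ of degenerate tuples is an irreducible hypersurface.
\end{lemma}

\begin{proof}
For fixed $(z,[b])$, the equations (\ref{eq:deg}) impose $p+k$ independent linear conditions on $\lambda$. So the solutions $(\lambda,z,[b])$ form a vector bundle $I$ over the projective variety $C\times\P^{k-1}$, and $\dim I=k\dim W-1$. Its image $D$ is closed and irreducible. It remains to find an isolated point in some fiber of $I\to D$.

In the chart of (c), take $\lambda=(q,y_{n-2},\dots,y_p)$, which has $k$ entries. On the open set $b_1=1$, the fiber over $\lambda$ is given by
$$q=y_{n-2}=\dots=y_p=0,\qquad dq+b_2\,dy_{n-2}+\dots+b_k\,dy_p=0.$$
Since $n-3\le r$, the coefficient of $dy_j$ in the last equation is $2y_j$ for $j\le n-3$. So the only solution is $y=0$, $b_2=\dots=b_k=0$.
\end{proof}

\begin{proposition}\label{prop:disc}
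If $n\le r+3$, then $T_X$ is not nef.
\end{proposition}

\begin{proof}
Let $\Delta$ be an irreducible equation of the cone $D$. It is homogeneous, of some degree $d>0$. The group $\Gamma$ preserves $D$ and has no nontrivial character, so it fixes $\Delta$ and acts on $W^*$ with determinant one. Put $m=\dim W$. By (b), a transition matrix $\gamma$ of $\cW^*$ is at each point a scalar $t$ times an element of $\Gamma$. Therefore
$$\Delta(\gamma\lambda)^m=t^{dm}\Delta(\lambda)^m=(\det\gamma)^d\,\Delta(\lambda)^m.$$
Thus the local functions $\Delta(\sigma)^m$ glue to a global section of $(\det\cW^*|_X)^{\otimes d}$, which is $\cO_X(2d)$ by (a). This line bundle is ample, so the section vanishes at some $x\in X$. Then $\sigma(x)$ is degenerate, and Lemma~\ref{lem:line} applies.
\end{proof}

\subsection{Sections of codimension at most two}

According to the table, the inequality $n\le r+3$ fails only when $g\in\{7,8\}$ and $k\in\{1,2\}$. For $g=7$ we use the classical method of comparing Chern classes along a bundle map of constant rank.

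\begin{proposition}\label{prop:g=7}
If $Y=S_4$ and $k\le2$, then $T_X$ is not nef.
\end{proposition}

\begin{proof}
Let $\cU$ be the restriction to $X$ of the tautological bundle of rank five on $S_4$. Recall that $c_1(\cU^*)=2h$, that there is an exact sequence
\begin{equation}\label{eq:taut}
0\to\cU\to\cO_X^{\oplus10}\to\cU^*\to0,
\end{equation}
and that $T_Y|_X=\bigwedge^2\cU^*$, with $C_x$ consisting of the decomposable bivectors. Thus $\sigma_1$ is a skew-symmetric form on $\cU^*$ with values in $\cO_X(1)$.

We claim that $\sigma_1$ has rank at most two somewhere. Otherwise its rank is four everywhere, and its kernel is a line subbundle $\cL$. The quotient $\cF=\cU^*/\cL$ satisfies $\cF\cong\cF^*(1)$. This gives $c_1(\cF)=2h$ and hence $c_1(\cL)=0$. From (\ref{eq:taut}) we obtain
$$8=\ch(\cF)+\ch(\cF^*)=(1+e^{-h})\ch(\cF).$$
Consequently $c(\cF)c(\cF^*)=1$, and $\ch(\cF)$ is a polynomial in $h$. So $c(\cF)=P(h)$ for a polynomial $P(t)=1+2t+\cdots\in\Q[t]$ of degree at most four, and $P(h)P(-h)=1$. As $n\ge8$, the classes $1,h,\dots,h^8$ are linearly independent. Hence $P(t)P(-t)=1$ in $\Q[t]$, which is impossible because $P$ is not constant.

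By the claim, at some $x\in X$ the kernel of $\sigma_1(x)$ contains a three-dimensional subspace $K\subset\cU_x^*$. At each point $z=[\alpha\wedge\beta]$ of the plane $\P_*(\bigwedge^2K)\subset C_x$, the form $\sigma_1(x)$ vanishes on $\widehat T_zC_x=\alpha\wedge\cU_x^*+\beta\wedge\cU_x^*$. If $k=2$, we choose $z$ to be a zero of $\sigma_2(x)$ in this plane. So $\sigma(x)$ is degenerate, and Lemma~\ref{lem:line} applies.
\end{proof}

\begin{proposition}\label{prop:g=8}
Let $Y=G(2,6)$. If $k=1$, then $X\cong SG(2,6)$. If $k=2$, then $T_X$ is not nef.
\end{proposition}

\begin{proof}
The $s_i$ are skew-symmetric forms on $\C^6$. If $k=1$, then $s_1$ is symplectic, because a two-dimensional subspace of its kernel would be a singular point of $X$.

If $k=2$, the Pfaffian vanishes on some member of the pencil spanned by $s_1$ and $s_2$. So we may assume that the kernel of $s_1$ contains a vector $v\ne0$. The space $E=\{u\mid s_2(v,u)=0\}$ has dimension at least five. Choose $u\in E\setminus\C v$, and then $w\in E\setminus\langle v,u\rangle$ with $s_1(u,w)=0$. Then $x=[v\wedge u]$ lies on $X$, and both forms vanish at the point $z=[v\wedge w]$ of
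$$C_x=\P_*(\langle v,u\rangle)\times\P_*(\C^6/\langle v,u\rangle).$$
The space $\widehat T_zC_x$ is spanned by the images of $v\wedge\C^6$ and $u\wedge w$, and $s_1$ vanishes on these. Hence $\sigma(x)$ is degenerate, and Lemma~\ref{lem:line} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT}]
Assertion (i) of Remark~\ref{rem:cases} follows from Propositions~\ref{prop:ci} and \ref{prop:GM}. Assertion (ii) follows from Propositions~\ref{prop:disc}, \ref{prop:g=7} and \ref{prop:g=8}.
\end{proof}

\begin{remark}
Two earlier ideas are close to Proposition~\ref{prop:disc}. For $g=7$ and $n=7$, Watanabe \cite[Section~4]{Wa} regards the lines through a varying point as a family of linear sections of $G(2,5)$. Assuming that this family is smooth, he studies its structure group, whereas we show directly that it has a singular member. Dual varieties of varieties of lines through a point have also been used to study bigness of tangent bundles, for instance in \cite{HLS} and, for linear sections of $S_4$, in \cite{Liu}.
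\end{remark}

\begin{thebibliography}{99}

\bibitem{BKM} A. Bayer, A. Kuznetsov and E. Macr\`i, {\it Mukai models of Fano varieties}, arXiv:2501.16157.

\bibitem{CP1} F. Campana and T. Peternell, {\it Projective manifolds whose tangent bundles are numerically effective}, Math. Ann. 289 (1991), 169--187.

\bibitem{CP2} F. Campana and T. Peternell, {\it 4-folds with numerically effective tangent bundles and second Betti numbers greater than one}, Manuscripta Math. 79 (1993), 225--238.

\bibitem{DK} O. Debarre and A. Kuznetsov, {\it Gushel-Mukai varieties: linear spaces and periods}, Kyoto J. Math. 59 (2019), 897--953; arXiv:1605.05648.

\bibitem{DPS} J.-P. Demailly, T. Peternell and M. Schneider, {\it Compact complex manifolds with numerically effective tangent bundles}, J. Algebraic Geom. 3 (1994), 295--345.

\bibitem{HLS} A. H\"oring, J. Liu and F. Shao, {\it Examples of Fano manifolds with non-pseudoeffective tangent bundle}, arXiv:2003.09476.

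\bibitem{Hw1} J.-M. Hwang, {\it Geometry of minimal rational curves on Fano manifolds}, ICTP Lect. Notes 6 (2001), 335--393.

\bibitem{Hw2} J.-M. Hwang, {\it Rigidity of rational homogeneous spaces}, Proceedings of the ICM (Madrid, 2006), Vol. II, 613--626.

\bibitem{IP} V. A. Iskovskikh and Yu. G. Prokhorov, {\it Fano varieties}, Encyclopaedia Math. Sci. 47, Springer, 1999.

\bibitem{JL} T. Jiang and J. Li, {\it Homogeneity of convex rationally connected varieties}, arXiv:2612.40929.

\bibitem{Ka1} A. Kanemitsu, {\it Fano 5-folds with nef tangent bundles}, arXiv:1503.04579.

\bibitem{Ka2} A. Kanemitsu, {\it Extremal rays and nefness of tangent bundles}, arXiv:1605.04680.

\bibitem{Kuz} A. Kuznetsov, {\it On linear sections of the spinor tenfold, I}, arXiv:1801.00037.

\bibitem{LM} J. M. Landsberg and L. Manivel, {\it On the projective geometry of rational homogeneous varieties}, Comment. Math. Helv. 78 (2003), 65--100.

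\bibitem{Li} Q. Li, {\it Smooth projective horospherical varieties with nef tangent bundles}, arXiv:1512.04686.

\bibitem{Liu} J. Liu, {\it On moment map and bigness of tangent bundles of $G$-varieties}, arXiv:2202.11433.

\bibitem{Mella} M. Mella, {\it Existence of good divisors on Mukai varieties}, J. Algebraic Geom. 8 (1999), 197--206.

\bibitem{Mok} N. Mok, {\it On Fano manifolds with nef tangent bundles admitting 1-dimensional varieties of minimal rational tangents}, Trans. Amer. Math. Soc. 354 (2002), 2639--2658.

\bibitem{Mori} S. Mori, {\it Projective manifolds with ample tangent bundles}, Ann. of Math. 110 (1979), 593--606.

\bibitem{Mu} S. Mukai, {\it Biregular classification of Fano 3-folds and Fano manifolds of coindex 3}, Proc. Nat. Acad. Sci. U.S.A. 86 (1989), 3000--3002.

\bibitem{OAI} OpenAI, {\it The Campana-Peternell conjecture in dimension six}, preprint (2026), github.com/openai/math.

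\bibitem{Pan} R. Pandharipande, {\it Convex rationally connected varieties}, arXiv:math/0401065.

\bibitem{SW} T. Suzuki and K. Watanabe, {\it Varieties with nef diagonal}, arXiv:1803.08216.

\bibitem{Wa1} K. Watanabe, {\it Fano 5-folds with nef tangent bundles and Picard numbers greater than one}, arXiv:1208.3302.

\bibitem{Wa} K. Watanabe, {\it Fano manifolds of coindex three admitting nef tangent bundle}, arXiv:1904.10185.

\bibitem{WZ} J. Weyman and A. Zelevinsky, {\it Multiplicative properties of projectively dual varieties}, Manuscripta Math. 82 (1994), 139--148.

\bibitem{Wi1} J. A. Wi\'sniewski, {\it On a conjecture of Mukai}, Manuscripta Math. 68 (1990), 135--141.

\bibitem{Wi2} J. A. Wi\'sniewski, {\it On Fano manifolds of large index}, Manuscripta Math. 70 (1991), 145--152.

\end{thebibliography}

\end{document}
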